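\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Sup}{\mathsf{Sup}}
\newcommand{\LimInf}{\mathsf{LimInf}}
\newcommand{\LimSup}{\mathsf{LimSup}}
\newcommand{\LimInfAvg}{\mathsf{LimInfAvg}}
\newcommand{\LimSupAvg}{\mathsf{LimSupAvg}}
\newcommand{\DSum}{\mathsf{DSum}}
\newcommand{\PTime}{\textup{\textsc{PTime}}}
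\newcommand{\PSpace}{\textup{\textsc{PSpace}}}
\newcommand{\cmp}{\mathrel{\triangleright}}
\newcommand{\val}{\operatorname{val}}

\title{The Decidability Boundary of Quantitative Language Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{quantitative language automaton} (QLA) assigns a value to a set or distribution of infinite words by aggregating first along runs, then over the runs of a word, and finally over words.
The aggregators of Henzinger, Kebis, Mazzocchi, and Sara\c{c} give 175 classes of QLAs. Their classification concerns 111 of these and has open entries.
For every fixed rational discount factor, we determine the decidability of exact evaluation for all 175 classes, and of nonemptiness and universality for all classes but one each.
An algorithm for the remaining class, uniform in the discount factor, would solve the target discounted-sum problem.
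Most of the new cases involve \emph{limit aggregators}, which consider only values that occur infinitely often.
For limit-average automata with the word aggregator $\LimSup$, nonemptiness is \PSpace-complete, although exact evaluation is undecidable.
For discounted-sum automata with a limit language aggregator, values cannot even be approximated when the inverse of the discount factor is not an integer, and for probabilistic automata their threshold problem is $\Sigma^1_1$-complete.
We also settle the non-strict nonemptiness problem for probabilistic discounted-sum automata.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many measures of a system, such as its worst-case or expected response time, depend on all of its executions together.
Henzinger, Kebis, Mazzocchi, and Sara\c{c}~\cite{HKMS} introduced quantitative language automata (QLAs) to specify such measures.
A QLA is a weighted transition system with three aggregators.
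The run aggregator $f$ turns the weights of a run into a value, the word aggregator $g$ combines the runs of a word, and the language aggregator $h$ combines the words of an implementation.
There are seven choices for $f$, among them limit averages and discounted sums.
Each of $g$ and $h$ is the infimum, the supremum, the expectation, or one of the limit aggregators $\LimInf$ and $\LimSup$, which discard values that occur only finitely often.

The main result of~\cite{HKMS} is a table of decidability and complexity results for evaluation, nonemptiness, and universality.
It covers 111 of the 175 triples $(f,g,h)$, with open entries mainly for discounted sum.
The other 64 triples combine a limit aggregator with averaging, discounting, or expectation.
We extend the table to all triples and to each discount factor separately.
Call a run aggregator \emph{tame} if it is $\Inf$, $\Sup$, $\LimInf$, $\LimSup$, or $\DSum_\lambda$ with $1/\lambda$ an integer.

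\begin{thm}\label{thm:main}
For all fixed aggregators $f,g,h$, including a fixed rational discount factor, evaluation and nonemptiness have the status shown in Table~\ref{tbl}.
The undecidability results for nonemptiness also hold for finite-state language generators.
\end{thm}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c||c|c|c}
$f$ & $g=h\in\{\Inf,\Sup,\E\}$ & $g=\E$, $h\neq\E$ & all other $g,h$\\
\hline\hline
tame & \PTime~\cite{HKMS} & undecidable & decidable\\
\hline
not tame & \PTime~\cite{HKMS} & undecidable & undecidable
\end{tabular}

\smallskip
\textbf{(a)} Exact evaluation (Theorems~\ref{thm:eval}, \ref{thm:tame}, \ref{thm:evallimit}).

\bigskip
\begin{tabular}{c||c|c|c|c}
$f$ & $g=\Sup$ & $g=\LimSup$ & $g\in\{\Inf,\LimInf\}$ & $g=\E$\\
\hline\hline
tame & decidable & decidable & decidable & undecidable\\
\hline
$\LimInfAvg,\LimSupAvg$ & \PTime & \PSpace-complete & undecidable & undecidable\\
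\hline
$\DSum_\lambda$, $1/\lambda\notin\ZZ$ & \PTime$^\dagger$ & undecidable & undecidable & undecidable
\end{tabular}

\smallskip
\textbf{(b)} Nonemptiness, for every $h$ (Theorems~\ref{thm:nonempty}, \ref{thm:tame}, \ref{thm:ptime}, \ref{thm:pspace}, \ref{thm:dsumlimit}).
\caption{The classification. Section~\ref{sec:problems} defines the problems; the comparison, $>$ or $\geq$, is part of the input of nonemptiness. Universality is dual.
The entry $\dagger$ excludes $h=\LimSup$, which remains open and is at least as hard as the target discounted-sum problem (Proposition~\ref{prop:tds}).}
\label{tbl}
\end{table}

\paragraph{Contribution and Overview.}
Sections~\ref{sec:defs} and~\ref{sec:problems} fix the model and the problems.
Sections~\ref{sec:eval} and~\ref{sec:nonempty} give the basic reductions, and Section~\ref{sec:limit} studies limit aggregators.
We highlight three groups of results.

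First, nonemptiness is \PSpace-complete for limit-average QLAs with $g=\LimSup$ (Theorem~\ref{thm:pspace}).
Such an automaton assigns a default value to every word with finitely many runs, and comparing this default with a threshold is undecidable.
We show that whenever the default matters for nonemptiness, the comparison depends only on a bounded number of runs per word, which an automaton of exponential size can identify.

Second, limit aggregators destroy the approximability that discounting otherwise guarantees.
If $1/\lambda$ is not an integer, changing $h$ from $\Sup$ to $\LimSup$ turns a value computable in polynomial time into one that cannot be approximated (Theorem~\ref{thm:gap}).
For probabilistic automata and every $\lambda$, the threshold problem becomes $\Sigma^1_1$-complete (Theorem~\ref{thm:analytic}).
Neither lower bound uses default values.

Third, we answer questions left open in~\cite{HKMS}.
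Non-strict nonemptiness of probabilistic discounted-sum automata is $\Pi^0_1$-complete for every discount factor (Theorem~\ref{thm:nonstrict}).
Finite-state nonemptiness of universal automata with $h\in\{\Inf,\E\}$ is undecidable for both comparisons whenever $f$ is not tame (Theorem~\ref{thm:nonempty}).
For limit average, this proves the case $h=\E$ of the conjecture made in the proof of~\cite[Thm.~6.6]{HKMS}.
The discounted-sum entries rest on a reduction to universal automata in which no word has infinitely many runs of the same value (Lemma~\ref{lem:dsum}).

\paragraph{Related Work.}
The underlying word automata are those of Chatterjee, Doyen, and Henzinger~\cite{CDH10}.
Discounted-sum automata can be determinized when $1/\lambda$ is an integer~\cite{BH14}, and their comparison is undecidable when several discount factors are allowed~\cite{BH23}.
For a single factor, Boker~\cite{Bok26} relates six open universality and exact-value problems; Lemma~\ref{lem:dsum} implies undecidability of the four that he proves interreducible.
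The lemma uses the density of polynomials with bounded coefficients, a phenomenon studied for general bases in~\cite{Fen16}.
We obtain it from the digit algorithm of rational-base numeration~\cite{AFS08}, and use divisibility arguments in the style of~\cite{BH14,BHO15}.

For probabilistic discounted sums, undecidability of the strict threshold problem is due to Madani, Hanks, and Condon~\cite{MHC03}.
Suilen and P\'erez~\cite{SP26} prove a non-strict problem $\Pi^0_1$-complete in the different model of robust Markov decision processes.
Encoding finite or infinite Post correspondence problems by differences of numbers, and squaring these differences, is classical for probabilistic automata; see~\cite{BC03}.
Our limit-average reduction refines those of~\cite{DDGRT10,MO20}.

Infinite ambiguity of B\"uchi automata is studied in~\cite{LP18}, and the quantifier ``there exist infinitely many'' is known to preserve $\omega$-regularity~\cite{KL08}.
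Lemma~\ref{lem:crowded} is a nondeterministic counterpart of the alternating construction in~\cite[Lem.~7.4]{HKMS}.
The last step of our \PSpace{} algorithm follows the analysis of mean-payoff expressions in~\cite{CDEHR10,Vel12}.

\section{Definitional Framework}\label{sec:defs}

We use the definitions of~\cite{HKMS}. A \emph{lasso} is an infinite word of the form $uv^\omega$.

\subsection{Quantitative Word Automata}

A weighted transition system $\T$ over a finite alphabet $\Sigma$ has finitely many states, one initial state, and transitions labeled by a letter and a rational weight.
Every state has at least one transition on every letter, and these transitions carry positive rational probabilities that sum to one.
We omit the probabilities when they play no role.
Parallel transitions can be removed by storing the last weight in the state, and an initial choice between several systems can be made by a fresh initial state.
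Both operations preserve runs bijectively.

The \emph{run aggregators} map a weight sequence $x_0x_1\ldots$ to a real number.
They are $\Inf$, $\Sup$, $\LimInf$, and $\LimSup$, with their usual meanings; $\LimInfAvg$ and $\LimSupAvg$, the lower and upper limits of $\frac1n\sum_{i<n}x_i$; and $\DSum_\lambda(x)=\sum_i\lambda^ix_i$ for rational $0<\lambda<1$.

For a family of reals, $\Inf$ and $\Sup$ denote its infimum and supremum.
The \emph{limit aggregators} $\LimInf$ and $\LimSup$ denote the infimum and supremum of the values taken by infinitely many members of the family.
If there is no such value, they return a \emph{default}.

A \emph{quantitative word automaton} (QWA) is a triple $\A=(g,f,\T)$, where $f$ is a run aggregator and $g\in\{\Inf,\Sup,\LimInf,\LimSup,\E\}$.
The value $\A(w)$ is obtained by applying $g$ to the $f$-values of the runs on $w$, where $\E$ is the expectation.
The QWA is \emph{nondeterministic}, \emph{universal}, or \emph{probabilistic} if $g$ is $\Sup$, $\Inf$, or $\E$, respectively.
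Put $\top_\A=\sup_w\A(w)$ and $\bot_\A=\inf_w\A(w)$.
The default is $\top_{(\Inf,f,\T)}$ for $g=\LimInf$ and $\bot_{(\Sup,f,\T)}$ for $g=\LimSup$.

Every QWA $(\Inf,f,\T)$ can be converted into a pointwise equal QWA $(\LimInf,f,\T')$, by letting runs move at any time to a second copy of $\T$~\cite[Lem.~7.9]{HKMS}.
We call this \emph{doubling}.

\subsection{Quantitative Language Automata}

A QLA is a pair $\AA=(h,\A)$ with $h\in\{\Inf,\Sup,\LimInf,\LimSup,\E\}$.
Its input is a \emph{language generator} $G$: a nonempty language if $h\neq\E$, and a probability measure on $\Sigma^\omega$ if $h=\E$.
The value $\AA(G)$ is obtained by applying $h$ to the values of the words of $G$.
The default is $\top_\A$ for $h=\LimInf$ and $\bot_\A$ for $h=\LimSup$.
A generator is \emph{finite-state} if it is given by a B\"uchi automaton or by a finite letter-labeled Markov chain with rational probabilities.

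The \emph{dual} of a QLA negates all weights and exchanges the lower and upper version of each aggregator.
It computes the negated value.

\section{Problems on Language Automata}\label{sec:problems}

\begin{description}
\item[Evaluation.] Given $\AA$ and a finite-state generator $G$, compute $\AA(G)$ exactly.
\item[Nonemptiness.] Given $\AA$, $k\in\QQ$, and ${\cmp}\in\{>,\geq\}$, is $\AA(G)\cmp k$ for some generator $G$?
\item[Universality.] Given the same data, is $\AA(G)\cmp k$ for every generator $G$?
\end{description}

We write $\cmp$-nonemptiness when the comparison is fixed.
Universality is the complement of nonemptiness for the dual QLA, the threshold $-k$, and the other comparison, so we do not treat it separately.

In all decidable cases of evaluation, the value is rational and we compute it.
In the undecidable cases, we show that its sign (negative, zero, or positive) cannot be computed, except when $h=\E$ and $g\in\{\Inf,\Sup\}$.
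For those classes we show that equality of two values is undecidable.
This is the question used in the hardness proof of~\cite[Thm.~5.11]{HKMS}, and it excludes any output representation with a decidable equality test.

The following observation extends~\cite[Prop.~4.3]{HKMS} to limit language aggregators.

\begin{prop}\label{prop:reduce}
Let $\AA=(h,\A)$. Then $\bot_\A\leq\AA(G)\leq\top_\A$ for all $G$. Moreover, $\AA$ is $\cmp$-nonempty for $k$ iff
\begin{enumerate}[(i)]
\item $\A(w)\cmp k$ for some word $w$, when $h\in\{\Inf,\E\}$;
\item $\top_\A\cmp k$, when $h\in\{\Sup,\LimInf\}$;
\item $\AA(\Sigma^\omega)\cmp k$, when $h=\LimSup$.
\end{enumerate}
\end{prop}
\begin{proof}
The bounds are immediate.
In (i), a word gives a singleton or a Dirac measure of the same value, and if no word meets the comparison, then no infimum or expectation does.
In (ii), the value $\top_\A$ is attained on $\Sigma^\omega$ for $\Sup$ and on any singleton for $\LimInf$.
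In (iii), the value is monotone in the language.
\end{proof}

To \emph{pad} a QWA, replace $\Sigma$ by $\Sigma\times\{0,1\}$ and ignore the second component.
This preserves the set of word values and makes each of them occur on infinitely many words.

\begin{defi}
A pair $(g,f)$ is \emph{hard} if, from an instance of some undecidable problem, one can compute a QWA $\A=(g,f,\T)$ such that some lasso has positive value for a positive instance, and $\top_\A\leq0$ for a negative instance.
\end{defi}

\begin{prop}\label{prop:hard}
Let $(g,f)$ be hard.
Then $>$-nonemptiness is undecidable for every $h$, also for finite-state generators.
Evaluation is undecidable for $h\in\{\Sup,\LimInf,\LimSup\}$.
\end{prop}
\begin{proof}
Pad $\A$.
The words that project to a given lasso form an infinite $\omega$-regular language, which is also the support of a finite Markov chain.
If the lasso has positive value, this gives a finite-state witness for every $h$.
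If $\top_\A\leq 0$, there is no witness.
For evaluation, $\Sup$ and $\LimSup$ return $\top_\A$ on the set of all words, and $\LimInf$ returns it on a singleton.
\end{proof}

We use three forms of the Post correspondence problem.
An instance consists of nonempty binary words $x_a,y_a$ for the letters $a$ of an alphabet $\Gamma$.
For a finite or infinite word $u$ over $\Gamma$, let $x_u$ and $y_u$ be the corresponding concatenations.
A nonempty word $u$ is a \emph{solution} if $x_u=y_u$.
Existence of a finite solution (PCP) is undecidable.
Existence of an infinite solution is $\Pi^0_1$-complete~\cite{Fin15}.
Existence of an infinite solution in a given $\omega$-regular language is $\Sigma^1_1$-complete~\cite{Fin12}.

\section{Solving Evaluation}\label{sec:eval}

We show that $(\Inf,f)$ is hard whenever $f$ is not tame, and that $(\E,f)$ is always hard.
The constructions have further properties that we need later.

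\paragraph{QLAs with Limit-Average QWAs.}
A min-plus automaton $S$ over $\Gamma$ has integer transition weights and integer final weights on its accepting states.
Its value $S(u)$ is the least total weight of an accepting run on the finite word $u$, or $\infty$ if there is none.
It is undecidable whether $S(u)\geq1$ for some $u$~\cite{Kro94,ABK22}.
As in~\cite{DDGRT10}, we run $S$ on the successive blocks of an infinite word.

\begin{lem}\label{lem:avg}
Let $f\in\{\LimInfAvg,\LimSupAvg\}$. From $S$ one can compute QWAs $\A_\kappa=(\Inf,f,\T_\kappa)$, for $\kappa\in\{0,1\}$, with these properties.
\begin{enumerate}[(i)]
\item If $S(u)\geq1$ for some $u$, then $\A_1$ is positive on some lasso.
\item Otherwise $\top_{\A_1}\leq0$, and $\A_1$ has negative expectation under every finite Markov chain.
\item Under the uniform measure, $\A_0$ and $\A_1$ have equal expectations iff $S(u)\leq0$ for all $u$.
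\end{enumerate}
\end{lem}
\begin{proof}
Obtain $S_\kappa=\min(S,\kappa)$ by adding a \emph{flat} branch with zero transition weights and final weight $\kappa$.
The system $\T_\kappa$ extends $S_\kappa$ by a letter $\#$, which leads from an accepting state with final weight $c$ to the initial state with weight $c-\frac12$.
On letters of $\Gamma$, the initial state may also enter a new state that loops on $\Gamma$; all these transitions have weight $-1$.
Let $W\geq1$ bound the absolute values of the weights so far.
All missing transitions lead to a sink with weights $W$.

A word with finitely many $\#$ has value at most $-1$.
On a word $u_1\#u_2\#\cdots$, a run that avoids the sink pays at least $S_\kappa(u_i)-\frac12$ on the block $u_i\#$, and some run pays exactly this on every block.
For (i), take $(u\#)^\omega$.

For (ii), call a block starting at position $t$ \emph{long} if its length exceeds $\sqrt t$.
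Use the flat branch on long blocks and an optimal run on the others.
Only $O(\sqrt N)$ long blocks start before position $N$, so the first $N$ weights sum to at most $O(\sqrt N)$.
Hence $\top_{\A_1}\leq0$.
Under a finite Markov chain, almost surely either $\#$ occurs finitely often, or the position $N_j$ of its $j$th occurrence satisfies $N_j/j\to\ell$ for some finite $\ell$.
In the second case the $j$th block has length $o(j)$, and the blockwise optimal run has value at most $-1/(2\ell)$.
Thus $\A_1$ is almost surely negative.

Under the uniform measure, the words $u_i$ are independent copies of a random word $U$ with full support and finite expected length.
By the law of large numbers, $\A_\kappa$ almost surely equals $(\E[S_\kappa(U)]-\frac12)/\E[|U|+1]$.
This gives (iii).
\end{proof}

\paragraph{QLAs with Discounted-Sum QWAs.}
We first express PCP by linear inequalities.
For $u\in\Gamma^*$, let $\xi$ and $\eta$ be the integers with binary expansions $1x_u$ and $1y_u$, and let
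\[
 m(u)=(1,\xi,\eta,\xi^2,\xi\eta,\eta^2)^{\mathsf T},\qquad \varphi(v)=v[1]+2v[5]-v[4]-v[6].
\]
The empty word has the all-ones vector, and $m(ua)=M_a\,m(u)$ for nonnegative integer matrices $M_a$.
Since $\varphi(m(u))=1-(\xi-\eta)^2$, a nonempty word $u$ is a solution iff $\varphi(m(u))>0$.

In the next construction, the input supplies lower and upper bounds on these vectors, up to a common positive factor.
Each bound is the discounted sum of a block of digits.
When $1/\lambda$ is not an integer, the digits of an early block can cancel almost completely, so that all blocks have sums on the same scale.

\begin{lem}\label{lem:dsum}
Let $1/\lambda\notin\ZZ$. From a PCP instance one can compute a QWA $\A=(\Inf,\DSum_\lambda,\T)$ with integer weights and these properties.
\begin{enumerate}[(i)]
\item If the instance has a finite solution, then $\A$ is positive on some lasso.
\item Otherwise $\top_\A\leq0$, and $\A$ is negative on every lasso.
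\item No word has infinitely many runs of the same value.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\lambda=q/p$ in lowest terms, so $p>q\geq2$.
We repeatedly use that if an integer polynomial vanishes at $\lambda$, then $p$ divides its leading coefficient and $q$ divides its constant coefficient.

\emph{Certificates.}
A \emph{certificate} for $u=a_1\ldots a_n$, $n\geq1$, is a sequence of vectors $z_j=(r_j,s_j)\in\RR^6\times\RR^6$, $0\leq j\leq n$, on which all of the following linear forms are positive:
\begin{align}
 &r_0[i],\qquad s_0[i']-r_0[i] &&(1\leq i,i'\leq6),\label{eq:init}\\
 &(M_{a_j}r_{j-1}-r_j)[i],\qquad (s_j-M_{a_j}s_{j-1})[i] &&(1\leq i\leq6,\ 1\leq j\leq n),\label{eq:step}\\
 &r_n[1]+2r_n[5]-s_n[4]-s_n[6].\label{eq:final}
\end{align}
Put $m_j=m(a_1\ldots a_j)$.
Given a certificate, let $c=\max_i r_0[i]>0$.
Induction gives $r_j\leq c\,m_j\leq s_j$, so $\varphi(m_n)>0$ by~\eqref{eq:final}, and $u$ is a solution.
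Conversely, if $u$ is a solution, then $r_j=(1-(j+1)\varepsilon)m_j$ and $s_j=(1+(j+1)\varepsilon)m_j$ form a certificate for small $\varepsilon>0$.
The certificates for $u$ form an open set that is closed under positive scaling.

\emph{The automaton.}
Let $\Delta=\{-p,\ldots,p\}^{12}$ and $\Sigma=\Delta\cup\Gamma\cup\{\#,\$\}$.
A \emph{block} is a word in $\Delta^+$ whose last letter has its first six coordinates congruent to $1$, and its last six congruent to $2$, modulo $p$.
A \emph{code} is a word
\[
 a_1B_0\,a_2B_1\cdots a_nB_{n-1}\,\#B_n\,\$ \qquad(n\geq1),
\]
where $a_j\in\Gamma$, the $B_j$ are blocks, and $q$ does not divide the first coordinate of the first letter of $B_0$.
Codes form a regular language.
For a word $w$ that starts with a code, let $z_j=\sum_t\lambda^tw_t$, where $t$ ranges over the positions of $B_j$ in $w$.

The system $\T$ has three kinds of runs. All unspecified weights are zero.
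\begin{itemize}
\item The \emph{monitor} follows a deterministic automaton for codes.
It pays $1$ and stops when a code is completed.
It pays $-1$ and stops when the input ceases to be a prefix of a code; we then say that it \emph{fails}.
To stop is to enter a sink with zero weights.
\item On the separator in front of a block, a \emph{checker} branches off the monitor for each form in \eqref{eq:init}--\eqref{eq:final} whose first block is this one.
The separator determines the required matrix.
On each letter of its one or two blocks, the checker pays the corresponding integer combination of the coordinates.
It stops after its last block, or earlier if the monitor, which it keeps simulating, fails.
\item The \emph{timer} starts at the beginning. It pays $-e[1]$ on each letter $e$ of the first maximal factor over $\Delta$, and pays $1$ on the first $\$$.
\end{itemize}
If $w$ starts with a code whose $\$$ is at position $N$, the run values are $\lambda^N$, $\lambda^N-r_0[1]$, and the values of the forms.
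On any other word, the monitor has value at most $0$.
Hence $\A(w)>0$ implies that the instance has a solution.

Call a checker \emph{completed} if it reads the separator after its last block without a failure.
Its weight on the last letter of that block is congruent to $1$, $-1$, or $2$ modulo $p$.
Since $p\geq3$,
\begin{equation}\label{eq:nonzero}
\text{every completed checker has a nonzero value.}
\end{equation}

\emph{Proof of (i).}
Every number $k/q^\ell$ with $k\in\ZZ$ and absolute value at most $p$ can be written as $\sum_{i=0}^\ell c_i\lambda^{-i}$ with integers $|c_i|\leq p$.
This is clear for $\ell=0$.
For $\ell>0$, choose $c_0$ with $|c_0|<p$, $c_0k\geq0$, and $c_0q^\ell\equiv k\pmod p$.
Then $\lambda(k/q^\ell-c_0)$ lies in $q^{-(\ell-1)}\ZZ\cap[-p,p]$, and induction applies.
Any such representation satisfies
\[
 k\equiv c_0q^\ell\pmod p,\qquad k\equiv c_\ell p^\ell\pmod q .
\]
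So we can prescribe $c_0$ modulo $p$ and ensure $q\nmid c_\ell$ by choosing $k$ in a suitable class modulo $pq$.
The resulting numbers $k/q^\ell$ have spacing $pq/q^\ell$, which tends to zero.
For a block $B=e_0\ldots e_\ell$, put $\val(B)=\sum_i\lambda^{i-\ell}e_i$.
Using one large $\ell$ for all coordinates, we see that every point of $(-1,1)^{12}$ is approximated arbitrarily well by vectors $\val(B)$ with $q\nmid e_0[1]$.

Take a certificate $(z_j^*)$ and $\delta>0$ such that all sequences within distance $\delta$ of it, in the maximum norm, are certificates with entries in $(-1,1)$.
Choose the blocks in the order $B_n,\ldots,B_0$.
When $B_j$ is chosen, the distance $N_j$ from its last letter to the final $\$$ is already known.
We can therefore arrange that $\lambda^{-N_j}\val(B_j)$ is within $\delta$ of $z_j^*$.
If the $\$$ ends up at position $N$, this vector is $\lambda^{-N}z_j$.
Thus $(z_j)$ is a certificate and $r_0[1]<\lambda^N$.
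Every word that starts with this code has positive value.

\emph{Proof of (ii).}
We have already seen that $\top_\A\leq0$.
Suppose that a lasso $w$ has $\A(w)\geq0$. Then the monitor never fails.
If $w$ starts with a code, \eqref{eq:nonzero} shows that it encodes a certificate, which is impossible.
So $w$ contains no $\$$.
Let $d_1,d_2,\ldots$ be the first coordinates in its first maximal factor over $\Delta$, followed by zeros if this factor is finite, and let $\zeta=\sum_{t\geq1}d_t\lambda^t$.
The checker for $r_0[1]$ has value $\zeta$ and the timer has value $-\zeta$, so $\zeta=0$.
The sequence $(d_t)$ is ultimately periodic, say with period $\ell$.
Hence $(1-\lambda^\ell)\zeta/\lambda$ is an integer polynomial in $\lambda$ with constant coefficient $d_1$.
This contradicts $q\nmid d_1$.

\emph{Proof of (iii).}
Boundedly many checkers start at each position $t$, and their values are $O(\lambda^t)$.
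So every nonzero value has finitely many runs.
On any word, all but finitely many checkers are completed, and \eqref{eq:nonzero} gives the same conclusion for the value zero.
\end{proof}

\paragraph{QLAs with Probabilistic QWAs.}
Probabilistic automata compute the solutions of all sufficiently contracting linear recurrences.
When $f$ is not a discounted sum, set $\lambda=\frac12$ in what follows.

\begin{lem}\label{lem:linear}
Let $F_1,\ldots,F_n\colon\Sigma^\omega\to\RR$ be bounded functions such that
\[
 F_i(aw)=r_i(a)+\sum_jP_a(i,j)F_j(w),\qquad \sum_j|P_a(i,j)|\leq\lambda,
\]
with given rational coefficients.
For every $f$ and every rational linear combination $F$ of the $F_i$, one can construct a QWA $(\E,f,\T)$ that computes $F$.
In particular, $(\E,f)$ is hard.
\end{lem}
\begin{proof}
First let $f=\DSum_\lambda$.
Use states $(i,s)$ with $s=\pm1$, and a sink with zero weights.
On $a$, the state $(i,s)$ pays $s\,r_i(a)$ and moves to $(j,s\cdot\operatorname{sgn}P_a(i,j))$ with probability $|P_a(i,j)|/\lambda$.
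The remaining probability leads to the sink.
The functions $sF_i$ satisfy the recurrence for the expected values from these states, and this recurrence has only one bounded solution.
An initial random choice and a rescaling of the weights give any linear combination.

For another $f$, simulate this automaton, but stop at each step with probability $1-\lambda$.
On stopping, enter a sink that pays $x/(1-\lambda)$ forever, where $x$ is the current simulated weight.
All other transitions pay the largest sink weight if $f=\Inf$, and the smallest otherwise.
Almost every run stops, and its value is its sink weight.
The expectation is again $\sum_t\lambda^t\E[x_t]$.

For hardness, take the matrices $M_a$ above and a small rational $\kappa>0$.
Over $\Gamma\cup\{\$\}$, define a vector-valued function $V$ and a function $F$ by
\[
 V(\$w)=(1,\ldots,1)^{\mathsf T},\quad V(aw)=\kappa M_aV(w),\quad F(\$w)=0,\quad F(aw)=\kappa\varphi(M_aV(w)).
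\]
Then $F(a_n\ldots a_1\$w)=\kappa^n\varphi(m(a_1\ldots a_n))$ for $n\geq1$, and $F$ vanishes on all other words.
\end{proof}

\begin{thm}\label{thm:eval}
Evaluation is undecidable if $g=\E$ and $h\neq\E$.
It is also undecidable if $f$ is not tame, $g\in\{\Inf,\Sup\}$, and $h\neq g$.
\end{thm}
\begin{proof}
For $g=\E$, apply Lemma~\ref{lem:linear} and Proposition~\ref{prop:hard}; the case $h=\Inf$ is dual to $h=\Sup$.
For the second statement, assume $g=\Inf$ by duality.
The pair $(\Inf,f)$ is hard by Lemmas~\ref{lem:avg} and~\ref{lem:dsum}, which settles $h\neq\E$.
For $h=\E$ and limit average, use Lemma~\ref{lem:avg}(iii).
For discounted sum, argue as in~\cite[Thm.~5.11]{HKMS}: the automaton $\A$ of Lemma~\ref{lem:dsum} is continuous, so $\A$ and $\min(\A,0)$ have equal expectations under the uniform measure iff $\top_\A\leq0$.
\end{proof}

\section{Deciding Nonemptiness and Universality}\label{sec:nonempty}

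\paragraph{QLAs with Universal QWAs.}
The negative instances of our reductions give strictly negative values to all finite-state generators when $h\in\{\Inf,\E\}$.
This lets us treat both comparisons.

\begin{thm}\label{thm:nonempty}
Let $f$ not be tame and let $g\in\{\Inf,\LimInf\}$.
Then $>$-nonemptiness is undecidable for every $h$, also for finite-state generators.
For $h\in\{\Inf,\E\}$, finite-state $\geq$-nonemptiness is undecidable as well.
The statement on $>$-nonemptiness also holds for $g=\E$ and every $f$.
\end{thm}
\begin{proof}
By the three lemmas of Section~\ref{sec:eval} and doubling, all pairs $(g,f)$ in the statement are hard.
Proposition~\ref{prop:hard} gives the claims on $>$.

For $\geq$, consider a negative instance.
Every lasso has negative value by Lemmas~\ref{lem:avg}(ii) and~\ref{lem:dsum}(ii), and every nonempty $\omega$-regular language contains a lasso.
This settles $h=\Inf$.
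For $h=\E$ and limit average, use Lemma~\ref{lem:avg}(ii).
For discounted sum, $\A$ is continuous and nonpositive, and the support of a finite Markov chain contains a lasso.
So the expectation is negative.
\end{proof}

\paragraph{QLAs with Probabilistic QWAs.}
For discounted sum, $\geq$-nonemptiness has finite witnesses for negative answers, so we encode a problem about infinite computations.
Let $\Gamma=\{1,\ldots,n\}$ and $\theta=\min(\lambda/7,\,1/(100n))$.
For a finite or infinite word $z=z_0z_1\ldots$ of integers, put $\langle z\rangle=\sum_iz_i\theta^{i+1}$.

Call a bounded function $F$ \emph{affine} if $F(aw)=\alpha_a+\gamma_aF(w)$ with rationals $|\alpha_a|\leq1$ and $|\gamma_a|\leq\theta$.
Expanding a product of at most three affine functions gives a constant and at most seven further terms, each with a coefficient of absolute value at most $\theta$.
So Lemma~\ref{lem:linear} applies to rational linear combinations of such products.
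The functions $X(w)=\langle x_w\rangle$ and $Y(w)=\langle y_w\rangle$ are affine, since $X(aw)=\langle x_a\rangle+\theta^{|x_a|}X(w)$.
The function
\[
 Q=(X-Y)^2
\]
vanishes exactly on the infinite solutions.

\begin{thm}\label{thm:nonstrict}
For $g=\E$ and all $f$ and $h$, the $\geq$-nonemptiness problem is $\Pi^0_1$-hard.
It is $\Pi^0_1$-complete for $f=\DSum_\lambda$, with any fixed $\lambda$, and $h\neq\LimSup$.
For $h=\Sup$, the same statements hold for finite-state generators.
\end{thm}
\begin{proof}
Let $\A$ be a padded QWA for $-Q$.
It is continuous on a compact space, so $\top_\A$ is attained, and by padding it is attained on infinitely many words.
By Proposition~\ref{prop:reduce}, $(h,\A)$ is $\geq$-nonempty for $0$ iff $\top_\A=0$, that is, iff there is an infinite solution.

The top value of any discounted-sum QWA with $g=\E$ is attained, and it can be approximated to any precision by examining finite words.
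So $\top_\A\geq k$ is a $\Pi^0_1$ condition, and Proposition~\ref{prop:reduce} gives the upper bound.
For $h=\Sup$, the finite-state generator $\Sigma^\omega$ is optimal.
\end{proof}

\section{Language Automata with Limit Aggregators}\label{sec:limit}

We first describe infinite multiplicity by a property of a single run.
We then solve the tame cases, and finally treat evaluation and nonemptiness for the other run aggregators.

\subsection{Crowded Runs}

Let $\N$ be a B\"uchi automaton whose transitions also carry output letters.
Two runs on a word \emph{meet} at a position if they are in the same state there.
They \emph{merge} if they coincide from some position on.
A run is \emph{crowded} if the runs that merge with it have infinitely many different outputs.
Unless stated otherwise, the output of a transition is the transition itself.

\begin{lem}\label{lem:crowded}
\begin{enumerate}[(i)]
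\item Every infinite family of runs on one word with pairwise distinct outputs contains a crowded run.
\item In polynomial time one can construct a B\"uchi automaton $\N^\infty$ whose accepting runs project onto exactly the crowded accepting runs of $\N$.
\end{enumerate}
Hence $\N^\infty$ accepts a word iff the accepting runs of $\N$ on it have infinitely many outputs.
\end{lem}
\begin{proof}
(i) By compactness, the family contains distinct runs $\rho_1,\rho_2,\ldots$ that converge to a run $\sigma$ and whose outputs differ from that of $\sigma$.
The first position $t_i$ where the outputs of $\rho_i$ and $\sigma$ differ tends to infinity.
If $\N$ has $n$ states, then among any $n+1$ runs two meet infinitely often.
A maximal set of runs $\rho_i$ that pairwise meet only finitely often is therefore finite, and one of its members, $\rho$, meets each of infinitely many $\rho_i$ infinitely often.
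For each such $i$, follow $\rho_i$ beyond $t_i$ and then switch to $\rho$.
The resulting runs merge with $\rho$ and have infinitely many outputs.

(ii) The automaton $\N^\infty$ guesses an accepting run $\rho$, an arbitrary run $\sigma$, and infinitely many \emph{bridges} on disjoint intervals of positions.
A bridge is a finite path over the input that starts on $\sigma$, ends on $\rho$, and somewhere differs from $\sigma$ in its output.
This needs three copies of $\N$ and constantly many flags.
Following $\sigma$, then a bridge, and then $\rho$ gives a run whose output first differs from that of $\sigma$ inside the bridge.
These outputs are distinct, so $\rho$ is crowded.
Conversely, if $\rho$ is crowded, choose $\rho_i$ and $\sigma$ as in (i), with all $\rho_i$ merging with $\rho$.
Each $\rho_i$ contains a bridge starting where it leaves $\sigma$, and a subsequence gives disjoint bridges.
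\end{proof}

\subsection{Tame Run Aggregators}

In an integer base, all values of a nonprobabilistic QWA can be described by $\omega$-regular relations.

\begin{thm}\label{thm:tame}
Let $f$ be tame and $g\neq\E$.
For every $h$, the value of a finite-state generator is rational and computable, and nonemptiness is decidable.
\end{thm}
\begin{proof}
Scale the weights to integers.
Let $b=1/\lambda$ for discounted sum and $b=2$ otherwise, and let the integer $K\geq b$ bound the absolute values of the weights.
Let $x\in\{-K,\ldots,K\}^\omega$ represent $\DSum_{1/b}(x)$.
This represents every number of absolute value at most $Kb/(b-1)$, and the rational ones have computable lasso representations.
Equality and order of represented numbers are $\omega$-regular.
Indeed, for $c_0=0$ and $c_{i+1}=b(c_i+x_i-y_i)$, the sequences $x$ and $y$ represent the same number iff $|c_i|\leq4K$ for all $i$.
Otherwise the first $c_i$ outside this range has the sign of the difference.

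We claim that the \emph{graph} of $\A$, the set of pairs $(w,x)$ such that $x$ represents $\A(w)$, is effectively $\omega$-regular.
If $f$ is not a discounted sum, $\A$ takes finitely many values, and their preimages are effectively $\omega$-regular~\cite[Lem.~7.5]{HKMS}.
For discounted sum, take the product of $\T$ with the deterministic automaton for equality.
Its accepting runs on $(w,x)$ correspond bijectively to the runs on $w$ with the value represented by $x$.
By Lemma~\ref{lem:crowded}, both the existence of one such run and the existence of infinitely many are $\omega$-regular conditions.
Infima, suprema, and the defaults are first-order definable from these relations and the order.
The claim follows by closure under boolean operations and projection.

For an $\omega$-regular language $L$, restrict the graph to $w\in L$, and regard $x$ as input and $w$ as output.
By Lemma~\ref{lem:crowded}, the representations of values taken by infinitely many words of $L$ form an $\omega$-regular set.
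For $h\neq\E$, the representations of $\AA(L)$ therefore form an effectively $\omega$-regular set, and any lasso in it gives the value.
The conditions in Proposition~\ref{prop:reduce} are decidable in the same way.

Now let $h=\E$.
Restrict the graph to lexicographically least representations, which exist by compactness, so that it becomes the graph of a function.
Every $\omega$-regular language has an effectively constructible unambiguous B\"uchi automaton~\cite{Arn83}.
Take one for this graph and remove its useless states.
From each state, each $w$ then has at most one accepting run, and between two states there is at most one path over a given finite input.

For a state $s$ of this automaton and a state $u$ of the Markov chain, let $P(s,u)$ be the probability that the word generated from $u$ has an accepting run from $s$.
As the probability of an $\omega$-regular language, it is rational and computable~\cite{CY95}.
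Let $V(s,u)$ be the expected number represented by the output of this run, counted as zero if there is no run.
Then
\[
 V(s,u)=\sum_{u\xrightarrow{a:\pi}u'}\ \sum_{s\xrightarrow{(a,c)}s'}\pi\,\bigl(c\,P(s',u')+V(s',u')/b\bigr).
\]
This system has the form $V=r+MV/b$, and all entries of all powers of $M$ lie in $[0,1]$ by uniqueness of paths.
It thus has a unique solution, which is rational.
Summing over the initial states gives the expectation.
\end{proof}

\subsection{Evaluation with Limit Aggregators}

Default values already make exact evaluation undecidable in the remaining cases.

\begin{thm}\label{thm:evallimit}
If $f$ is not tame and $g\in\{\LimInf,\LimSup\}$, evaluation is undecidable for every $h$.
\end{thm}
\begin{proof}
By duality, let $g=\LimInf$.
Take a system $\T$ from Lemma~\ref{lem:avg} or~\ref{lem:dsum} that witnesses hardness of $(\Inf,f)$, and fix a letter $a$.
Add a new initial state that moves on $a$ to a sink with zero weights, and on all other letters to the old initial state, always with weight zero.
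The default of the new automaton is positive iff the instance is positive.
Every word of $a\Sigma^\omega$ has a single run and receives this default.
So every $h$ returns it on $a\Sigma^\omega$, or on the uniform measure over this set.
\end{proof}

Without limit aggregators, discounted-sum QLAs can be evaluated to any precision by truncating the sums.
The next two theorems show that this fails for limit language aggregators, even on inputs where no default is used.

\begin{thm}\label{thm:gap}
Let $f=\DSum_\lambda$ with $1/\lambda\notin\ZZ$, let $g\neq\E$, and let $h\in\{\LimInf,\LimSup\}$.
No algorithm computes $\AA(L)$ for $\omega$-regular $L$ with additive error less than $\frac12$.
\end{thm}
\begin{proof}
By doubling and duality, it suffices to treat $g=\Inf$ with both choices of $h$.
Take $\A$ from Lemma~\ref{lem:dsum}, and write $\A(c)$ for its value on the words that start with a code $c$.
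Let all states loop on fresh letters $\circ$ and $\bullet$ with weights $0$ and $-1$, respectively.
Add one more run that always pays zero.
Let $L_0$ consist of the words $c\,{\circ}^i{\bullet}\,{\circ}^\omega$, where $c$ is a code.
With $N=|c|+i$, such a word has the value
\[
 \min\bigl(0,\ \A(c)-\lambda^N\bigr).
\]
Since $\A(c)\in p^{-(N-1)}\ZZ$, a nonzero value lies in $p^{-N}\ZZ\setminus p^{-(N-1)}\ZZ$.
It thus determines $N$ and occurs on only finitely many words of $L_0$.
The value zero occurs infinitely often iff $\A(c)>0$ for some code, that is, iff the PCP instance has a solution.

Finally, let a fresh first letter $\diamond$ lead to a single run, of value $-1$ if $h=\LimSup$ and of value $1$ if $h=\LimInf$.
Let $L$ contain $L_0$ and all words that start with $\diamond$.
Then $\AA(L)=0$ if there is a solution, and $|\AA(L)|=1$ otherwise.
\end{proof}

For probabilistic automata, infinite multiplicity can test an exact equality on an infinite word while respecting a B\"uchi condition.
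We encode the word by a point of a Cantor set and perturb it by an amount that is never the distance between two distinct points of that set.

\begin{thm}\label{thm:analytic}
Let $g=\E$ and $h=\LimSup$.
For every $f$, it is $\Sigma^1_1$-hard to distinguish $\AA(L)\geq0$ from $\AA(L)=-1$ for $\omega$-regular $L$.
For $f=\DSum_\lambda$, with any fixed $\lambda$, deciding $\AA(L)\geq k$ is $\Sigma^1_1$-complete.
\end{thm}
\begin{proof}
We ask for an infinite solution in an $\omega$-regular language $R\subseteq\Gamma^\omega$, and use $n$, $\theta$, and $Q$ from Section~\ref{sec:nonempty}.
Over $\Gamma\times\{0,1\}$, the functions $(w,z)\mapsto\langle w\rangle$ and $(w,z)\mapsto\langle z\rangle$ are affine.
So a probabilistic QWA computes $\langle w\rangle+\langle z\rangle Q(w)/20$.
Let $L_0$ consist of the words $(w,0^j10^\omega)$ with $w\in R$. Their values are
\[
 H(w,j)=\langle w\rangle+\theta^{j+1}Q(w)/20\ \geq 0.
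\]
If $w\in R$ is a solution, then $H(w,j)$ is independent of $j$, so some value occurs infinitely often.

For the converse, suppose that $w$ and $w'$ first differ at position $i$. Then
\begin{equation}\label{eq:window1}
 |\langle w\rangle-\langle w'\rangle|\in\theta^{i+1}[\tfrac12,n].
\end{equation}
Moreover, $|X(w)-X(w')|$ and $|Y(w)-Y(w')|$ are at most $2\theta^{i+1}$, and $|X-Y|\leq2\theta$.
Hence $|Q(w)-Q(w')|\leq\theta^{i+1}$, and $H(\cdot,j)$ is injective for each $j$.
Next, if $Q(w)\neq0$, the first difference between $x_w$ and $y_w$ shows that $Q(w)\in\theta^{2\ell}[\frac12,2]$ for some integer $\ell$. Therefore
\begin{equation}\label{eq:window2}
 \theta^{j+1}Q(w)/20\in\theta^{e}[\tfrac1{40},\tfrac1{10}]\quad\text{for some integer }e.
\end{equation}
Since $n\theta<\frac1{40}$, no interval in~\eqref{eq:window1} meets an interval in~\eqref{eq:window2}.

Now let $H(w_\nu,j_\nu)=x$ for infinitely many distinct words of $L_0$.
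By injectivity $j_\nu\to\infty$, so $\langle w_\nu\rangle\to x$.
By compactness, $x=\langle w^*\rangle$ for some $w^*\in\Gamma^\omega$.
Thus $\langle w^*\rangle-\langle w_\nu\rangle=\theta^{j_\nu+1}Q(w_\nu)/20$, and both sides must vanish.
So $w_\nu\in R$ is a solution.
Adding infinitely many words of value $-1$ through a fresh first letter gives the required gap.

For discounted sum, $\A(w)$ is uniformly computable from $w$, and $\bot_\A$ is a computable real.
We have $\AA(L)\geq k$ iff, for every rational $k'<k$, either $\bot_\A>k'$ or there is an infinite sequence of distinct words, together with accepting runs of the automaton for $L$, that all have one value above $k'$.
This condition is $\Sigma^1_1$.
\end{proof}

\subsection{Nonemptiness and Universality with Limit Aggregators}

Let $f$ be a limit average, and let $\N$ be a B\"uchi automaton with weights.
Write $\N(w)$ for the supremum of the values of its accepting runs on $w$, with $\sup\emptyset=-\infty$.
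A \emph{component} is a reachable strongly connected component that contains a cycle through an accepting state.
For a component $C$, let $\mu(C)$ be its largest cycle mean, and let $L(C)$ be the set of words with an accepting run that eventually stays in $C$.
Such a run has value at most $\mu(C)$; call it \emph{optimal} if equality holds.
Both $\mu(C)$ and infiniteness of $L(C)$ can be determined in polynomial time; see the proofs of~\cite[Thm.~5.3, Prop.~7.21]{HKMS}.

\begin{lem}\label{lem:components}
If $L(C)$ is finite, each of its words has an optimal run ending in $C$.
If $L(C)$ is infinite, infinitely many of its words have one.
If some $L(C)$ is infinite, the largest real value that $\N$ takes on infinitely many words is $\max\{\mu(C)\mid L(C)\text{ is infinite}\}$.
\end{lem}
\begin{proof}
From every state of $C$ there is an optimal continuation: repeat a cycle of mean $\mu(C)$, with increasingly rare detours through an accepting state.

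Suppose that two equally long paths in $C$ from one state have different labels.
Closing them to loops and taking powers gives equally long loops with labels $y\neq y'$.
If $u$ leads to that state, no word $uy^iy'$ is a prefix of another, and each has an optimal continuation.
So infinitely many words have optimal runs.
Otherwise, all infinite paths in $C$ from a given state have the same label, and every run ending in $C$ can be made optimal without changing the word.
This proves the first two claims.
Consequently, infinitely many words have at least the stated maximum as their value, and only finitely many have a larger value.
\end{proof}

\begin{thm}\label{thm:ptime}
Let $g=\Sup$. Nonemptiness is in \PTime{} if $h\neq\LimSup$ or $f$ is a limit average.
\end{thm}
\begin{proof}
For $h\in\{\Inf,\Sup,\E\}$ this is~\cite[Thm.~6.2]{HKMS}.
By Proposition~\ref{prop:reduce}, the case $h=\LimInf$ is equivalent to $h=\Sup$, and so is $h=\LimSup$ when $|\Sigma|=1$.
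If $h=\LimSup$ and $|\Sigma|\geq2$, make all states of $\T$ accepting.
Some $L(C)$ is infinite, and Lemma~\ref{lem:components} gives $\AA(\Sigma^\omega)$.
\end{proof}

For $g=\LimSup$, it is undecidable whether the default is at least zero, by the dual of Lemma~\ref{lem:avg}.
Nonemptiness is nevertheless decidable.
If crowded runs meet the threshold on enough words, they already witness nonemptiness.
If they do not, they can be ignored when the default is compared with the threshold, and the remaining runs fall into boundedly many classes.

\begin{thm}\label{thm:pspace}
Let $f\in\{\LimInfAvg,\LimSupAvg\}$ and $g=\LimSup$.
For every $h$ and each ${\cmp}\in\{>,\geq\}$, the $\cmp$-nonemptiness problem is \PSpace-complete.
\end{thm}
\begin{proof}
Let $\T$ have $n$ states, let $\B=(\Sup,f,\T)$, and let $d=\bot_\B$ be the default.
Call an extended real $x$ \emph{high} if $x\cmp k$, and \emph{low} otherwise.

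\emph{Step 1: reduction to the default.}
Make all states of $\T$ accepting, and let $\N=\T^\infty$ carry the weights of the run to which it projects.
Runs that merge have the same value.
By Lemma~\ref{lem:crowded}(i), a value has infinitely many runs on $w$ iff it is the value of a crowded run on $w$.
So $\A(w)=\N(w)$ on $L(\N)$, and $\A(w)=d$ on $U=\Sigma^\omega\setminus L(\N)$.

Let $H$ be the union of the languages $L(C)$ over the components of $\N$ with high $\mu(C)$.
Let $k_0$ be the largest low $\mu(C)$, or $-\infty$ if there is none.
Outside $H$ we have $\N(w)\leq k_0$.
Proposition~\ref{prop:reduce} and Lemma~\ref{lem:components} give the following.
\begin{itemize}
\item If $h\neq\LimSup$ or $|\Sigma|=1$, then $\AA$ is nonempty iff $H\neq\emptyset$, or $U\neq\emptyset$ and $d$ is high.
\item If $h=\LimSup$ and $|\Sigma|\geq2$, then $\AA$ is nonempty iff $H$ is infinite, or $U$ is infinite and $d$ is high.
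\end{itemize}
For necessity in the second item, note that otherwise a single low number bounds the values of all but finitely many words, and hence also bounds $\bot_\A$.
Emptiness and infiniteness of the difference of two B\"uchi languages are in \PSpace{}; for infiniteness see~\cite[Thm.~7.2]{HKMS}.
It remains to decide whether $d$ is high, under the assumption that $H$ is finite.

Call a run \emph{isolated} if it is not crowded, and let $J(w)$ be the supremum of the values of the isolated runs on $w$.
By Lemma~\ref{lem:components}, $\B$ is high on each of the finitely many words of $H$.
Outside $H$ we have $J\leq\B\leq\max(k_0,J)$. Hence
\begin{equation}\label{eq:isolated}
 d\text{ is high}\quad\Longleftrightarrow\quad\inf_{w\notin H}J(w)\text{ is high}.
\end{equation}

\emph{Step 2: covering the isolated runs.}
Fix $w$. A \emph{node} is a pair $(t,s)$ such that $s$ is reachable after $t$ letters.
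It is a \emph{junction} if at least two transitions on the preceding letter enter it from nodes at time $t-1$.
Along a run $\rho$, the number of run prefixes that end in the current node is nondecreasing, and it increases exactly at junctions.
Its limit is the number of runs that merge with $\rho$.
So $\rho$ is isolated iff it visits finitely many junctions.
If another run meets an isolated run infinitely often, tracing unique predecessors backwards shows that the two merge.
The isolated runs therefore form at most $n$ classes under merging.

A \emph{cover} of $w$ is a tuple of runs $\rho_1,\ldots,\rho_m$, with $0\leq m\leq n$, such that every run on $w$ visits infinitely many \emph{marked} nodes, namely junctions or nodes on some $\rho_i$.
Every isolated run then merges with some $\rho_i$, so $J(w)\leq\max_if(\rho_i)$.
Representatives of the isolated classes form a cover for which equality holds.
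Thus the infimum in~\eqref{eq:isolated} is the infimum of $\max_if(\rho_i)$ over all $w\notin H$ and all covers of $w$.

For each $m$, the words outside $H$ together with their covers of size $m$ are recognized by a B\"uchi automaton $\G_m$ of exponential size.
It follows the runs $\rho_i$, the set of reachable states, and a complement of the automaton for $H$.
It checks the covering condition by the breakpoint construction~\cite{MH84}.
That is, it stores the end states of the paths that have seen no marked node since the last breakpoint; when this set is empty, it declares a breakpoint and restarts with all reachable states.
By K\"onig's lemma, the tuple is a cover iff there are infinitely many breakpoints.
The states of $\G_m$ have polynomial length, its transitions can be checked in polynomial space, and each transition carries the vector of the $m$ weights.

\emph{Step 3: optimizing over covers.}
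If $\G_0$ accepts some word, the infimum is $-\infty$.
For $m\geq1$ and a component $D$ of $\G_m$, let $\Pi_D\subseteq\RR^m$ be the convex hull of the mean vectors of its simple cycles.
The minimum of $\max_if(\rho_i)$ over the accepting runs ending in $D$ exists and equals
\begin{equation}\label{eq:hull}
 \min_{z\in\Pi_D}\max_iz_i\quad\text{for }\LimSupAvg,\qquad
 \max_i\min_{z\in\Pi_D}z_i\quad\text{for }\LimInfAvg .
\end{equation}
Indeed, cycle decomposition shows that every accumulation point of the average vectors lies in $\Pi_D$, which gives both lower bounds.
For the first upper bound, write an optimal $z$ as a convex combination of cycle means with coefficients $\alpha_j$.
In round $t$, spend $\alpha_jt+O(1)$ steps on the $j$th cycle and visit an accepting state.
The averages converge to $z$.
For the second, choose a minimizing cycle for each coordinate.
Repeat these cycles in turn, visiting an accepting state between phases, and make the phases so long that the earlier history becomes negligible.

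There are finitely many components, so the infimum in~\eqref{eq:isolated} is low iff $\G_0$ is nonempty or some value in~\eqref{eq:hull} is low.
By Carath\'eodory's theorem, a low value is witnessed by $m+1$ cycles in one component, each of length at most the number of states of $\G_m$.
We guess the cycles one transition at a time and retain only their lengths and weight sums, which have polynomially many bits.
We check that each cycle is mutually reachable with one reachable accepting state.
Finally, we evaluate~\eqref{eq:hull} on the convex hull of the guessed means by linear programming.
This is sound because the mean of every cycle of $D$ lies in $\Pi_D$.
Savitch's theorem gives membership in \PSpace{}.

\emph{Hardness.}
The proof of~\cite[Thm.~7.19]{HKMS} constructs, in polynomial time from a space-bounded Turing machine computation, a system with weights in $\{0,1\}$ and finitely many runs on every word.
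If the machine accepts, every word has a run that ends in a sink of weight $1$.
Otherwise, all runs of some word end in a sink of weight $0$.
With a limit average and $g=\LimSup$, this system defines the constant $1$ in the first case and the constant $0$ in the second.
The threshold $\frac12$ gives hardness for every $h$ and both comparisons.
\end{proof}

Discounted sum behaves differently, because runs that merge can have different values.

\begin{thm}\label{thm:dsumlimit}
Let $f=\DSum_\lambda$ with $1/\lambda\notin\ZZ$, and let $g=\LimSup$.
Then $\geq$-nonemptiness is undecidable for every $h$, also for finite-state generators.
\end{thm}
\begin{proof}
Take $\A$ from Lemma~\ref{lem:dsum}, negate its weights, and use the word aggregator $\LimSup$.
By part~(iii) of the lemma, every word receives the default, which is $-\top_\A$.
So does every generator.
This value is nonnegative iff the PCP instance has no solution.
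\end{proof}

This completes the proof of Theorem~\ref{thm:main}.
For the remaining class, recall the \emph{target discounted-sum problem}~\cite{BHO15}: given rationals $0<\lambda<1$ and $t$, is $\DSum_\lambda(v)=t$ for some $v\in\{0,1\}^\omega$?
Its decidability is open~\cite{Bok26}.

\begin{prop}\label{prop:tds}
The target discounted-sum problem reduces to $\geq$-nonemptiness of QLAs $(\LimSup,(\Sup,\DSum_\lambda,\T))$ with the same $\lambda$ and a deterministic two-state system $\T$.
\end{prop}
\begin{proof}
The cases $\lambda\geq\frac12$, where the sums fill an interval, and $t\leq0$ are trivial.
Otherwise $\DSum_\lambda$ is injective on $\{0,1\}^\omega$.
Let the initial state loop on $0$ with weight $0$, and move on $1$ with weight $-\lambda t$ to a state that pays the letter it reads.
The word $0^j1v$ has the value $\lambda^{j+1}(\DSum_\lambda(v)-t)$.
A nonzero value bounds $j$ and so occurs finitely often.
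The value zero occurs infinitely often iff $t$ has a representation.
Hence $\AA(\Sigma^\omega)=0$ in that case, and $\AA(\Sigma^\omega)=\bot_\A\leq-\lambda t<0$ otherwise.
\end{proof}

\section{Conclusion}

Exact evaluation of QLAs is decidable precisely when $g=h\in\{\Inf,\Sup,\E\}$, or $f$ is tame and $g\neq\E$.
Nonemptiness is decidable for more classes, including limit-average automata with $g=\LimSup$.

We have not settled nonemptiness for $g=\Sup$, $h=\LimSup$, and $f=\DSum_\lambda$ with $1/\lambda\notin\ZZ$.
Two refinements of the classification are also outside our results.
For universal automata with $f$ not tame, our proof for unrestricted generators uses the comparison $>$, and we treat $\geq$ only for finite-state generators with $h\in\{\Inf,\E\}$.
For $h=\E$ and $g\in\{\Inf,\Sup\}$, we prove that equality of two values is undecidable, which does not settle comparison with a rational threshold.

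\begin{thebibliography}{99}\small

\bibitem{AFS08} S.~Akiyama, C.~Frougny, and J.~Sakarovitch. Powers of rationals modulo 1 and rational base number systems. \emph{Israel J. Math.} 168, 2008.

\bibitem{ABK22} S.~Almagor, U.~Boker, and O.~Kupferman. What's decidable about weighted automata? \emph{Inf. Comput.} 282, 2022.

\bibitem{Arn83} A.~Arnold. Rational $\omega$-languages are non-ambiguous. \emph{Theor. Comput. Sci.} 26, 1983.

\bibitem{BC03} V.~D. Blondel and V.~Canterini. Undecidable problems for probabilistic automata of fixed dimension. \emph{Theory Comput. Syst.} 36, 2003.

\bibitem{Bok26} U.~Boker. Discounted-sum automata -- reductions between the universality problems. In \emph{EXPRESS/SOS}, EPTCS 458, pages 56--75, 2026. arXiv:2612.01332.

\bibitem{BH23} U.~Boker and G.~Hefetz. On the comparison of discounted-sum automata with multiple discount factors. In \emph{FoSSaCS}, 2023.

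\bibitem{BH14} U.~Boker and T.~A. Henzinger. Exact and approximate determinization of discounted-sum automata. \emph{Log. Methods Comput. Sci.} 10(1), 2014.

\bibitem{BHO15} U.~Boker, T.~A. Henzinger, and J.~Otop. The target discounted-sum problem. In \emph{LICS}, 2015.

\bibitem{CDEHR10} K.~Chatterjee, L.~Doyen, H.~Edelsbrunner, T.~A. Henzinger, and P.~Rannou. Mean-payoff automaton expressions. In \emph{CONCUR}, 2010.

\bibitem{CDH10} K.~Chatterjee, L.~Doyen, and T.~A. Henzinger. Quantitative languages. \emph{ACM Trans. Comput. Log.} 11(4), 2010.

\bibitem{CY95} C.~Courcoubetis and M.~Yannakakis. The complexity of probabilistic verification. \emph{J. ACM} 42(4), 1995.

\bibitem{DDGRT10} A.~Degorre, L.~Doyen, R.~Gentilini, J.-F. Raskin, and S.~Toru\'nczyk. Energy and mean-payoff games with imperfect information. In \emph{CSL}, 2010.

\bibitem{Fen16} D.-J. Feng. On the topology of polynomials with bounded integer coefficients. \emph{J. Eur. Math. Soc.} 18, 2016.

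\bibitem{Fin12} O.~Finkel. Three applications to rational relations of the high undecidability of the infinite Post correspondence problem in a regular $\omega$-language. \emph{Int. J. Found. Comput. Sci.} 23, 2012. arXiv:1107.5886.

\bibitem{Fin15} O.~Finkel. The exact complexity of the infinite Post correspondence problem. \emph{Inf. Process. Lett.} 115, 2015.

\bibitem{HKMS} T.~A. Henzinger, P.~Kebis, N.~Mazzocchi, and N.~E. Sara\c{c}. Quantitative language automata. arXiv:2506.05158. Extended version of the CONCUR 2025 paper; statement numbers refer to the extended version.

\bibitem{Kro94} D.~Krob. The equality problem for rational series with multiplicities in the tropical semiring is undecidable. \emph{Int. J. Algebra Comput.} 4(3), 1994.

\bibitem{KL08} D.~Kuske and M.~Lohrey. First-order and counting theories of $\omega$-automatic structures. \emph{J. Symb. Log.} 73(1), 2008.

\bibitem{LP18} C.~L\"oding and A.~Pirogov. On finitely ambiguous B\"uchi automata. In \emph{DLT}, 2018.

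\bibitem{MHC03} O.~Madani, S.~Hanks, and A.~Condon. On the undecidability of probabilistic planning and related stochastic optimization problems. \emph{Artif. Intell.} 147, 2003.

\bibitem{MO20} J.~Michaliszyn and J.~Otop. Non-deterministic weighted automata evaluated over Markov chains. \emph{J. Comput. Syst. Sci.} 108, 2020.

\bibitem{MH84} S.~Miyano and T.~Hayashi. Alternating finite automata on $\omega$-words. \emph{Theor. Comput. Sci.} 32, 1984.

\bibitem{SP26} M.~Suilen and G.~A. P\'erez. The complete computational complexity of discounted robust Markov decision processes. arXiv:2612.22698, 2026.

\bibitem{Vel12} Y.~Velner. The complexity of mean-payoff automaton expression. In \emph{ICALP}, 2012.

\end{thebibliography}

\end{document}
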